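\documentclass[10pt]{article}
\usepackage{cite}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{fullpage}

\title{Sharp conditions for uniqueness of transverse solutions\\
of reaction-diffusion equations with hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\oO}{\overline\Omega}
\newcommand{\oQ}{\overline Q}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

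\begin{document}
\maketitle

\begin{abstract}
We study a reaction-diffusion equation whose source term is a hysteretic
relay placed at each point of a domain of arbitrary dimension. We find
necessary and sufficient conditions on the modulus of continuity of the
hysteresis branches for transverse solutions to be unique. If the initial
phase boundary is regular, the branches need only be continuous at the
thresholds. Away from the thresholds and from their zeros, the modulus
$\sqrt r\,|\log r|^{-\nu}$ guarantees uniqueness exactly when $\nu\ge1/2$.
If the initial phases are merely measurable, the sharp condition is that
of Osgood.
\end{abstract}

\section{Introduction}

This paper is about uniqueness for the equation $u_t=\Delta u+v$, in which
$v(x,\cdot)$ is the output of a relay driven by $u(x,\cdot)$. The relay
follows a branch $H_1(u)$ until $u$ rises to a threshold $\beta$, and then a
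branch $H_2(u)$ until $u$ falls to a threshold $\alpha<\beta$. Models of
this kind were proposed in~\cite{HJ} to explain ring patterns in bacterial
colonies.

For set-valued relays, existence of solutions goes back
to~\cite{Alt,Vis86}. For the relay itself, Gurevich, Shamin, and
Tikhomirov~\cite{GST} proved existence on an interval, assuming that the
branches are H\"older continuous and the data are transverse. Transversality
means that $\nabla u\ne0$ wherever relays are about to switch. Gurevich and
Tikhomirov~\cite{GT} proved that transverse solutions on an interval are
unique if, locally,
\begin{equation}\label{eqOld}
|H_1(u)-H_1(\hat u)|\le
\frac{M|u-\hat u|}{(\beta-u)^\sigma+(\beta-\hat u)^\sigma},
\qquad 0\le\sigma<1,
\end{equation}
and likewise for $H_2$. Their theorem was extended to systems
in~\cite{GTsys}, and by Curran~\cite{Curran} to higher dimensions, with a
free boundary lying inside the domain (see the account in~\cite{CGT}). These
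results rest on conditions of the type~\eqref{eqOld}, under which a branch
is locally Lipschitz away from its threshold and has bounded variation up to
it. For the regularity of the free boundary and for nontransverse data, we
refer to~\cite{AU,ATU,GTrat}.

Here we determine how smooth the branches have to be. We work in any
dimension and allow the free boundary to meet the boundary of the domain.
The answer depends on the initial phases. If their perimeter in each ball of
radius $r$ is $O(r^{n-1})$, which is the case in~\cite{GT}, then continuity
alone suffices at the thresholds. Elsewhere, apart from the zeros of the
branches, the critical H\"older exponent is $1/2$, and we give the exact
integral condition on the modulus of continuity. For arbitrary measurable
phases, the exact condition is Osgood's, even if the branches have no zeros.
Transversality is assumed throughout, and we make no claim about solutions
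after it has been lost.

From~\cite{GT} we take the use of the Green function and the estimate of the
distance between two free boundaries. The difference $H_j(u)-H_j(\hat u)$
requires another argument, because its absolute value is too large. We use
cancellation instead: where $H_j(u)\ne0$, the equation forces $u_t\ne0$ or
$\Delta u\ne0$, so the oscillations of $H_j'(u)$ average out. A similar
principle for ordinary differential equations underlies~\cite{CG}. The main
difficulty comes from critical points of $u$ on a resting phase boundary,
where $D^2u$ need not be bounded. There we combine a covering argument with
an integral estimate modeled on that of Caffarelli~\cite{Caf} for the
obstacle problem. We also use the exponential substitution known from
equations with rough potentials (see, e.g.,~\cite{HL}). Our integral
condition has the form of Gripenberg's criterion~\cite{Grip} for nonlinear
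Abel equations.

Section~\ref{secSetting} contains the setting and the two main theorems.
Uniqueness is proved in Sec.~\ref{secProof} and optimality in
Sec.~\ref{secSharp}. In Appendix~\ref{secExist}, we check that transverse
solutions exist in the generality considered here.

\section{Setting of the problem}\label{secSetting}

\subsection{Functional spaces}

Let $\Omega\subset\bbR^n$, $n\ge1$, be a bounded domain with $C^\infty$
boundary, and let $Q_T=\Omega\times(0,T)$. We fix $q>n+2$. The space
$W_q^{2,1}(Q_T)$ consists of the functions with
$u,\nabla u,D^2u,u_t\in L_q(Q_T)$. For such a function, $u$ and $\nabla u$
are H\"older continuous in $\oQ_T$, and $u(\cdot,t)\in W_q^{2-2/q}(\Omega)$
for every $t$ (see~\cite[Chap.~2]{LSU}). We write $W_{q,N}^{2-2/q}$ for the
functions in the latter space that have zero normal derivative.

We denote open balls by $B_r=B_r(x)$ and the indicator of a set $E$ by
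$\chi_E$. A measurable set $E\subset\bbR^n$ is called {\it regular} if
$\nabla\chi_E$ is a measure and
$$
|\nabla\chi_E|(B_r)\le Cr^{n-1}\quad\text{for all balls }B_r .
$$
Bounded Lipschitz domains are regular, and so are finite unions,
intersections, and differences of regular sets. In particular, for $n=1$,
any finite union of intervals is regular.

\subsection{Hysteresis}

Let $\alpha<\beta$, $I_1=(-\infty,\beta)$, and $I_2=(\alpha,\infty)$. The
{\it branches} are continuous functions $H_j:\overline{I_j}\to\bbR$,
$j=1,2$. We extend them continuously to $\bbR$ by constants.

By a {\it modulus} we mean a concave nondecreasing function $\omega$ on
$[0,\infty)$ with $\omega(0)=0$ and $0<\omega(r)\le\sqrt r$ for $r>0$. We
impose the upper bound because uniqueness will fail already for
$\omega(r)=\sqrt r$. Set
$$
\ell(s)=1+\int_s^1\frac{\omega(r)}{r^{3/2}}\,dr,\qquad 0<s\le1 .
$$
Since $-1/s\le\ell'(s)\le0$, the function $s\ell(s)$ is nondecreasing and
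\begin{equation}\label{eqEll}
\ell(s)\le\ell(s')\le\ell(s)+\log(s/s'),\qquad 0<s'\le s\le1 .
\end{equation}

\begin{condition}\label{condH}
For $j=1,2$ and each compact interval $J\subset I_j$, there is $M>0$ such
that
$$
|H_j(u)-H_j(\hat u)|\le M\omega(|u-\hat u|),\qquad u,\hat u\in J .
$$
\end{condition}

The constant $M$ may grow arbitrarily fast as $J$ approaches the threshold.
The next condition is void for branches without zeros. It also holds if they
are Lipschitz or nonincreasing near their zeros.

\begin{condition}\label{condZero}
For $j=1,2$, each zero of $H_j$ in $I_j$ has a neighborhood in which, for
some $M>0$,
\begin{equation}\label{eqZero}
H_j(u)-H_j(\hat u)\le M(u-\hat u)\,\ell^2(u-\hat u),\qquad u>\hat u .
\end{equation}
\end{condition}

Let $u\in C(\oQ_T)$ and $\phi=u(\cdot,0)$. An {\it initial configuration} is
a measurable function $\xi_0:\oO\to\{1,2\}$. We always assume that it is
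{\it consistent} with $\phi$, i.e., $\xi_0=1$ where $\phi\le\alpha$ and
$\xi_0=2$ where $\phi\ge\beta$. The {\it configuration} $\xi(x,t)$ equals
$\xi_0(x)$ if $u(x,\cdot)$ takes neither of the values $\alpha,\beta$ on
$(0,t]$. Otherwise, it equals $1$ if the last of these values taken is
$\alpha$, and $2$ if it is $\beta$. The {\it spatially distributed
hysteresis} is
\begin{equation}\label{eqSDH}
v(x,t)=H_{\xi(x,t)}(u(x,t)).
\end{equation}
The functions $\xi$ and $\xi(\cdot,t)$ are measurable
(see~\cite[Sec.~VI.1]{VisBook}), and $v\in L_\infty(Q_T)$. We call a
configuration {\it regular} if the sets where it equals $1$ and $2$ are
regular.

\subsection{Reaction-diffusion equations with hysteresis}

Given $\phi\in W_{q,N}^{2-2/q}$ and $\xi_0$, we consider the problem
\begin{equation}\label{eqP}
u_t=\Delta u+v\ \text{ in }Q_T,\qquad
\partial_{\mathbf n}u|_{\partial\Omega}=0,\qquad u|_{t=0}=\phi,
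\end{equation}
with $v$ defined by~\eqref{eqSDH}. A {\it solution} is a function
$u\in W_q^{2,1}(Q_T)$ that satisfies the equation almost everywhere and the
other two relations pointwise. The notion of transversality is that
of~\cite{GT,GST}, with the gradient in place of the derivative.

\begin{definition}
A function $\phi\in C^1(\oO)$ consistent with $\xi_0$ is {\it transverse} if
$\xi_0=1$ near each point of $\oO$ where $\phi=\alpha$ and $\nabla\phi=0$,
and $\xi_0=2$ near each point where $\phi=\beta$ and $\nabla\phi=0$. A
function $u(x,t)$ is {\it transverse} if $u(\cdot,t)$ is transverse with
respect to $\xi(\cdot,t)$ for every $t\in[0,T]$.
\end{definition}

\subsection{Main results}

\begin{theorem}[uniqueness]\label{tUniq}
Let Condition~\ref{condH} hold, and assume one of the following.
\begin{enumerate}
\item[\rm(A)] The configuration $\xi_0$ is regular,
Condition~\ref{condZero} holds, and
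\begin{equation}\label{eqA}
\int_0^1\frac{ds}{s\,\ell^2(s)}=\infty .
\end{equation}
\item[\rm(B)] The configuration $\xi_0$ is only measurable, $H_1$ and $H_2$
have bounded variation near $\beta$ and $\alpha$, respectively, and
\begin{equation}\label{eqB}
\int_0^1\frac{dr}{\omega(r)}=\infty .
\end{equation}
\end{enumerate}
If $u$ is a transverse solution of problem~\eqref{eqP} in $Q_{T_0}$, then
every solution $\hat u$ in $Q_{T_0}$ coincides with $u$.
\end{theorem}

\begin{theorem}[optimality]\label{tSharp}
Let $\Omega$ be the unit ball in $\bbR^n$, $n\ge1$, and let $\omega$ be a
modulus.
\begin{enumerate}
\item If~\eqref{eqA} fails, there exist thresholds, monotone branches
without zeros satisfying Condition~\ref{condH}, a regular configuration
$\xi_0$, and an initial function $\phi$ such that problem~\eqref{eqP} has
two different transverse solutions in $Q_T$ for every small $T>0$.
\item If~\eqref{eqB} fails, the same is true with a measurable configuration
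$\xi_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Branches obeying~\eqref{eqOld} satisfy the assumptions on the branches
in both (A) and (B), with $\omega(r)=\min(r,\sqrt r)$. Thus each case
contains the main theorem of~\cite{GT}, and case (B) contains the uniqueness
result of~\cite{Curran} as stated in~\cite{CGT}.
\item If $\omega(r)=r^\gamma$ for small $r$, then~\eqref{eqA} holds exactly
for $\gamma>1/2$. If $\omega(r)=\sqrt r\,|\log r|^{-\nu}$ for small $r$, it
holds exactly for $\nu\ge1/2$.
\item For $n=1$, the solutions in assertion~1 of Theorem~\ref{tSharp} are
even. Restricted to $(0,1)$, the example meets all the assumptions
of~\cite{GT} except the one on the branches. Hence H\"older continuity of
the branches, under which existence is proved in~\cite{GST}, does not imply
uniqueness.
\item A separate condition at the zeros is unavoidable, as spatially
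constant solutions show (see also~\cite{FW,LRS}). Note that~\eqref{eqA} is
precisely Osgood's condition for the right-hand side of~\eqref{eqZero}.
\end{enumerate}
\end{remark}

\section{Proof of Theorem~\ref{tUniq}}\label{secProof}

\subsection{Preliminaries}

The letters $C,c$ denote positive constants. They may depend on the data and
on the two solutions, but not on points, times, or the parameters
$r,s,\tau,\delta,\ep,\theta,a,b$ used below.

Let $G(x,y,t)$ be the Green function of the heat equation with the Neumann
condition. It is positive and symmetric in $x,y$, it satisfies
$\int_\Omega G\,dy=1$, and (see~\cite{EI})
\begin{equation}\label{eqG}
|D_x^i\partial_t^lG(x,y,t)|\le C_{il}\,t^{-(n+i)/2-l}e^{-c|x-y|^2/t},
\qquad 0<t\le2 .
\end{equation}
Put $P_tf=\int_\Omega G(\cdot,y,t)f(y)\,dy$ and
$\cG f(t)=\int_0^tP_{t-s}f(s)\,ds$. For $f\in L_q(Q_T)$, the function
$P_t\phi+\cG f$ is the unique solution in $W_q^{2,1}(Q_T)$ of the linear
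problem with right-hand side $f$. By~\eqref{eqG},
\begin{equation}\label{eqSemi}
\|D^i\partial_t^lP_tf\|_\infty\le Ct^{-i/2-l}\|f\|_\infty .
\end{equation}
Suppose a measure $\mu\ge0$ on $\oO$ satisfies
$\mu(B_r)\le K_1r^{n-1}+K_0r^n$ for all balls with $r\le r_0$, where $r_0$
is fixed. Summing~\eqref{eqG} over a grid of cubes of diameter
$r_0\sqrt\tau$, we get
\begin{equation}\label{eqMorrey}
\int G(x,y,\tau)\,d\mu(y)\le C(K_1\tau^{-1/2}+K_0),\qquad 0<\tau\le1 .
\end{equation}

We need two forms of integration by parts. If $E\subset\oO$ is regular and
$Z\in W_q^1(\Omega)\subset C(\oO)$ is a vector field, then approximation by
smooth fields gives
\begin{equation}\label{eqGauss}
\Big|\int_E\dv Z\,dx\Big|\le\int|Z|\,d|\nabla\chi_E| .
\end{equation}
If $Y,Z\in W_2^1(\Omega)$ are vector fields with zero normal component on
$\partial\Omega$, then the polarized form of~\cite[Theorem~3.1.1.1]{Gris}
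gives
\begin{equation}\label{eqGris}
\Big|\int_\Omega\Big(\dv Y\,\dv Z-\sum_{i,l}\partial_iY_l\,\partial_lZ_i
\Big)dx\Big|\le C\int_{\partial\Omega}|Y||Z| .
\end{equation}

\subsection{The free boundary}

Let $\cK_{\sigma,T}$ be the set of $u\in C([0,T];C^1(\oO))$ such that
$u(\cdot,0)=\phi$ and $\|u(\cdot,t)-\phi\|_{C^1}\le\sigma$ for all $t$.
Quantities associated with $\hat u$ carry a hat.

\begin{lemma}\label{lFree}
Let $\phi$ be transverse. There are $\sigma,C>0$ and a neighborhood
$\mathcal O$ of the set $\{\nabla\phi=0\}$ in $\oO$ such that, for all
$u,\hat u\in\cK_{\sigma,T}$ and $t\in[0,T]$:
\begin{enumerate}
\item $\xi(\cdot,t)=\xi_0$ in $\mathcal O$, and $u$ is transverse;
\item $|\{\xi(\cdot,t)\ne\hat\xi(\cdot,t)\}\cap B_r|\le
Cr^{n-1}\|u-\hat u\|_{C(\oQ_t)}$ for all balls $B_r$;
\item if $\xi_0$ is regular, then so is $\xi(\cdot,t)$, with the constant
$C$.
\end{enumerate}
\end{lemma}

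\begin{proof}
By compactness, it is enough to argue in a small ball $B$ around each
$x_0\in\oO$, with $\sigma$ small. If $\phi(x_0)\ne\alpha,\beta$, then $u$
avoids the thresholds in $B$. If $\phi(x_0)=\beta$ and $\nabla\phi(x_0)=0$,
then $\xi_0=2$ and $u>\alpha$ in $B$. In both cases, no relay in $B$
switches, and the assertions hold there.

Let $\phi(x_0)=\beta$ and $\nabla\phi(x_0)\ne0$. Extend all functions by a
bounded linear operator $C^1(\oO)\to C^1(\bbR^n)$. We may assume that
$u>\alpha$ and $\partial_{e_i}u\ge c$ in $B\times[0,T]$ for some basis
$e_1,\dots,e_n$. The function $u^*(x)=\max_{0\le s\le t}u(x,s)$ also grows
at rate at least $c$ along each $e_i$, and
\begin{equation}\label{eqPhase}
\{\xi(\cdot,t)=2\}=\{\xi_0=2\}\cup\{u^*\ge\beta\}\quad\text{in }B\cap\oO .
\end{equation}
Every line parallel to $e_i$ meets the set $E=\{x\in B:u^*\ge\beta\}$ in an
interval. Hence $|\partial_{e_i}\chi_E|(B_r)\le Cr^{n-1}$, and assertion~3
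follows. Integration along lines parallel to $e_1$ yields
\begin{equation}\label{eqLayer}
|\{x\in B\cap B_r:|f(x)-\lambda|\le\ep\}|\le C\ep r^{n-1}
\quad\text{for }f=u^*\text{ or }f=u(\cdot,t),\quad\lambda\in\bbR .
\end{equation}
By~\eqref{eqPhase}, $\xi\ne\hat\xi$ is possible only where
$|u^*-\beta|\le\|u-\hat u\|_{C(\oQ_t)}$. This gives assertion~2. The
threshold $\alpha$ is treated symmetrically.
\end{proof}

\begin{lemma}\label{lPersist}
If $u$ is a transverse solution in $Q_{T_0}$ and $\xi_0$ is regular, then
$\xi(\cdot,t)$ is regular for all $t\le T_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lFree}, regularity at any moment persists for a short time. It
remains to show that regularity for all $t<t_*$ implies regularity at $t_*$.
We check this near a point $x_0$, taking $t'<t_*$ close to $t_*$. If
$u(x_0,t_*)$ is not a threshold, then $\xi(\cdot,t_*)=\xi(\cdot,t')$ near
$x_0$. If it is a threshold and $\nabla u(x_0,t_*)=0$, then $\xi(\cdot,t_*)$
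is constant near $x_0$ by transversality. In the remaining case, the
argument based on~\eqref{eqPhase} applies on the interval $[t',t_*]$.
\end{proof}

Now let $u,\hat u$ be as in Theorem~\ref{tUniq}. If they coincide up to a
moment $t_0<T_0$, then after $t_0$ both solve the problem with the data
$u(\cdot,t_0)$, $\xi(\cdot,t_0)$. By Lemma~\ref{lPersist}, these data again
satisfy the assumptions of the theorem. So we only have to prove that
$u=\hat u$ in $Q_T$ for some small $T\le1$, and we may assume that
$u,\hat u\in\cK_{\sigma,T}$.

Set $w=u-\hat u$ and $m(t)=\|w\|_{C(\oQ_t)}$, and let $\chi_j$ be the
indicator of $\{\xi=j\}$. Then
\begin{equation}\label{eqw}
w_t-\Delta w=h_0+\sum_{j=1}^2\chi_j\,[H_j(u)-H_j(\hat u)],\qquad
h_0=H_\xi(\hat u)-H_{\hat\xi}(\hat u).
\end{equation}
Lemma~\ref{lFree} and~\eqref{eqMorrey} imply
\begin{equation}\label{eqh0}
\int_\Omega G(x,y,\tau)|h_0(y,t)|\,dy\le Cm(t)\tau^{-1/2}.
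\end{equation}

\subsection{Case (B)}

Consider the $j$th term of the sum in~\eqref{eqw} near a point $x_0$, for
small $T$. If $\phi(x_0)\in I_j$, it is bounded by $C\omega(m(t))$.
Otherwise, it vanishes near $x_0$, unless $\phi(x_0)$ is the endpoint of
$I_j$ and $\nabla\phi(x_0)\ne0$. In that case,
$$
|H_j(u)-H_j(\hat u)|\le\int\chi_{\{|u-\lambda|\le m(t)\}}\,|dH_j|(\lambda),
$$
where $\lambda$ runs over a neighborhood of the threshold on which $H_j$ has
bounded variation. By~\eqref{eqLayer} and~\eqref{eqMorrey}, this term obeys
the same estimate~\eqref{eqh0} as $h_0$. Consequently,
$$
m(t)\le C\sqrt t\,m(t)+C\int_0^t\omega(m(s))\,ds .
$$
For small $T$, the first term on the right is absorbed. Then~\eqref{eqB} and
Osgood's lemma give $m\equiv0$.

\subsection{Case (A): estimates near a critical point}\label{secCrit}

Fix $x_0\in\oO$ with $\nabla\phi(x_0)=0$, and put $D_i=\oO\cap B_{id}(x_0)$,
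$i=1,\dots,4$. Call $j$ {\it active} if $\xi_0$ takes the value $j$ in
$D_4$. By transversality and Condition~\ref{condZero}, we can choose
$d,T,c_0>0$ so small that the following holds. First,
$D_4\subset\mathcal O$, so that $\xi=\hat\xi=\xi_0$ in $D_4$. Second, the
values of $u$ and $\hat u$ on $D_4\times[0,T]$ lie in a compact interval $J$
such that, for each active $j$, we have $J\subset I_j$ and
\begin{equation}\label{eqAlt}
\text{either}\quad |H_j|\ge3c_0\ \text{on }J\quad\text{or}\quad
\text{\eqref{eqZero} holds on }J .
\end{equation}

For $\theta\in[0,1]$, let $U=\theta u+(1-\theta)\hat u$ and
$F=\theta v+(1-\theta)\hat v$, so that $U_t=\Delta U+F$. The singularity at
$t=0$ will be measured by the weight
$$
k=k(t)=t^{-1/4-\kappa/2},\qquad \kappa=\frac{n+2}{2q}<\frac12 .
$$
Note that $k\ge t^{-\kappa}\ge1$ and $k^2=t^{-1/2-\kappa}\in L_1(0,T)$.

Fix $0\le\Theta\in C_0^\infty(0,1)$ with integral $1$, and let
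$\Theta_\delta=\delta^{-1}\Theta(\cdot/\delta)$. For active $j$, extend
$H_j|_J$ continuously by constants and denote its convolution with
$\Theta_\delta$ by $H_j^\delta$. By Condition~\ref{condH},
\begin{equation}\label{eqMoll}
|H_j^\delta-H_j|+\delta|\partial_uH_j^\delta|
+\delta|\partial_\delta H_j^\delta|\le C\omega(\delta)\quad\text{on }J,
\qquad\delta>0 .
\end{equation}

\begin{lemma}\label{lTime}
\begin{enumerate}
\item There is a function $W\in W_q^{2,1}(Q_T)$ satisfying the Neumann
condition such that $|W|+|\Delta W|\le Ck$ in $Q_T$ and all derivatives of
$U-W$ are bounded in $D_2\times(0,T)$.
\item For each $\delta\in(0,1]$, there is a function $z_\delta$ on
$D_2\times(0,T)$ such that
\begin{equation}\label{eqz}
|z_\delta-U_t|+\delta|\partial_tz_\delta|\le C_*k^2\sqrt\delta,\qquad
|\nabla z_\delta|\le C_*\big(k^2+k\ell(\delta)\big),
\end{equation}
where $C_*$ does not depend on $\delta$ or $\theta$.
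\end{enumerate}
\end{lemma}

\begin{proof}
1. The function $t\mapsto\|\partial_tP_t\phi\|_{L_q}$ is nonincreasing and
belongs to $L_q(0,1)$, so it is $O(t^{-1/q})$. Together with~\eqref{eqG},
this gives
\begin{equation}\label{eqCal}
\|D^i\partial_t^{1+l}P_t\phi\|_\infty\le Ct^{-\kappa-i/2-l}.
\end{equation}
If $f$ is H\"older continuous in $t$ with values in $L_\infty(\Omega)$, then
$$
\partial_t\cG f(t)=P_tf(t)+\int_0^t(\partial_\tau P_\tau)[f(t-\tau)-f(t)]\,d\tau
$$
is bounded by~\eqref{eqSemi}. This applies to $f=\chi_{D_4}v$, since no
relay in $D_4$ switches. By~\eqref{eqG}, all derivatives of $\cG(v-f)$ are
bounded in $D_3\times(0,T)$. Hence $|u_t|\le Ck$ in $D_3$, and the same is
true for $\hat u$.

From now on, let $f=\chi_{D_3}F$. Since $\int_{t-\tau}^tk\le2\tau k(t)$ and
$\omega$ is concave, we obtain
\begin{equation}\label{eqfmod}
\|f(t-\tau)-f(t)\|_\infty\le Ck(t)\,\omega(\tau),\qquad 0\le\tau\le t .
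\end{equation}
Put $W=P_t\phi+\cG f$. As above, $|W_t|\le Ck$ in $Q_T$, and $U-W=\cG(F-f)$
has bounded derivatives in $D_2\times(0,T)$. Since $\Delta W=W_t-f$,
assertion~1 follows.

2. Extend $\cG f$ by zero to $t<0$, and set
$$
z_\delta=\partial_t\big[P_{t+\delta}\phi+\Theta_\delta*\cG f+U-W\big],
$$
where the convolution is taken in time. By~\eqref{eqCal}, we have
$|\nabla\partial_tP_{t+\delta}\phi|\le Ck^2$ and
$|\partial_t^2P_{t+\delta}\phi|\le Ck^2\delta^{-1/2}$.

The second term in the brackets equals
$\int_0^tK_\delta(\tau)f(t-\tau)\,d\tau$, where
$K_\delta(\tau)=\int_0^\tau\Theta_\delta(\tau-s)P_s\,ds$ vanishes near
$\tau=0$. As operators in $L_\infty$,
$$
\|\nabla^i\partial_\tau^lK_\delta(\tau)\|\le C(\tau+\delta)^{-i/2-l},
\qquad i=0,1 .
$$
Indeed, one uses~\eqref{eqSemi} after letting $\partial_\tau$ act on
$\Theta_\delta$ if $\tau\le2\delta$ and on $P$ otherwise. For $l\ge1$,
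$$
\nabla^i\partial_t^l(\Theta_\delta*\cG f)(t)
=(\nabla^i\partial_\tau^{l-1}K_\delta)(t)f(t)
+\int_0^t(\nabla^i\partial_\tau^lK_\delta)(\tau)[f(t-\tau)-f(t)]\,d\tau .
$$
By~\eqref{eqfmod}, this is bounded by $Ct^{-1/2}+Ck\ell(\delta)$ for
$(i,l)=(1,1)$, and by $C(t^{-1/2}+k)\delta^{-1/2}$ for $(i,l)=(0,2)$. The
estimates of $\nabla z_\delta$ and $\partial_tz_\delta$ follow.

Finally, $\partial_\delta\Theta_\delta=-\partial_\tau\tilde\Theta_\delta$
with $\tilde\Theta(\tau)=\tau\Theta(\tau)$. The same computation with
$\tilde\Theta$ gives $|\partial_\delta z_\delta|\le Ck^2\delta^{-1/2}$.
Since $z_\delta\to U_t$ almost everywhere as $\delta\to0$, integration in
$\delta$ completes the proof.
\end{proof}

In the next two lemmas, $t$ is fixed outside a null set, and we write
$S=D^2U$.

\begin{lemma}\label{lAffine}
There is $r_0\in(0,1)$ with the following property. For all $x\in D_1$ and
$r\le r_0$, we have $\oO\cap B_{2r}(x)\subset D_2$, and there is a symmetric
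matrix $S_0$ such that $|\tr S_0|\le Ck$ and
\begin{equation}\label{eqAffine}
\sup_{y\in\oO\cap B_{2r}(x)}|\nabla U(y)-\nabla U(x)-S_0(y-x)|\le Ckr,
\qquad \int_{\Omega\cap B_{2r}(x)}|S-S_0|\le Ckr^n .
\end{equation}
\end{lemma}

\begin{proof}
For small $r_0$, each point of $\oO\cap B_{2r}(x)$ can be joined to $x$ by a
path in $D_2$ of length at most $Cr$. Hence, by Lemma~\ref{lTime}, we may
replace $U$ by $W$. Write $W=W_1+W_2$, where
$$
W_1=P_{r^2}W=P_1W-\int_{r^2}^1P_\tau\Delta W\,d\tau,\qquad
W_2=-\int_0^{r^2}P_\tau\Delta W\,d\tau .
$$
By~\eqref{eqSemi}, $|D^3W_1|\le Ck/r$, $|\nabla W_2|\le Ckr$, and
$|\Delta W_1|+|\Delta W_2|\le Ck$. Apply~\eqref{eqGris} to $Y=\nabla W_2$
and $Z=\psi^2\nabla W_2$, where $\psi$ is a standard cutoff that equals $1$
on $B_{2r}(x)$ and is supported in $B_{3r}(x)$. With Young's inequality, this
gives
$$
\int_\Omega\psi^2|D^2W_2|^2\le
C\int_\Omega\big(\psi^2|\Delta W_2|^2+|\nabla\psi|^2|\nabla W_2|^2\big)
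+C\int_{\partial\Omega}\psi^2|\nabla W_2|^2\le Ck^2r^n .
$$
Thus $S_0=D^2W_1(x)$ has the required properties.
\end{proof}

The next lemma is the central estimate. It says that the set where
$|\nabla U|\le s$ and $\Delta U$ is not small behaves like a layer of width
$s$, even on the phase boundary.

\begin{lemma}\label{lSmall}
Let $0<\ep\le1$, $m(t)\le\ep$, $L=\ell(\ep^2)$, and $s\ge\ep$. Put
$E=\{x\in D_1:|\nabla U|\le s,\ |\Delta U|\ge c_0\}$. Then
$$
\int_{E\cap B_r}|S|\le Cs\,(kr^{n-1}+k^2Lr^n)
\quad\text{for all balls }B_r\text{ with }r\le r_0/2 .
$$
\end{lemma}

\begin{proof}
Assume that $E\ne\varnothing$, and set
$$
\cM(x,r)=\frac1{sr^{n-1}}\int_{E\cap B_r(x)}|S|,\qquad
\cM(r)=\sup_{x\in E}\cM(x,r).
$$
It suffices to show that $\cM(r)\le C(k+k^2Lr)$ for $r\le r_0$. Fix $x\in E$
and take $S_0$ from Lemma~\ref{lAffine}. Then
\begin{equation}\label{eqSlab}
|S_0(y-x)|\le2s+Ckr,\qquad y\in E\cap B_r(x).
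\end{equation}
We distinguish three cases. The large constant $A\ge2$ is fixed in the
second one.

1. Let $r\le s$. By~\eqref{eqSlab}, $E\cap B_r(x)$ lies in a slab of width
$Cks/|S_0|$. Hence $|S_0|\,|E\cap B_r(x)|\le Cksr^{n-1}$,
and~\eqref{eqAffine} gives $\cM(x,r)\le Ck$.

2. Let $r>s$ and $|S_0|>Ak$. Since $|\tr S_0|\le Ck$, for large $A$ this
forces $n\ge2$, and $S_0$ has two eigenvalues of absolute value at least
$cAk$. By~\eqref{eqSlab}, $E\cap B_r(x)$ lies within distance $Cr/A$ of an
$(n-2)$-dimensional plane. It is therefore covered by at most $C_1A^{n-2}$
balls of radius $r/A$ with centers in $E$, where $C_1$ does not depend on
$A$. Fixing $A\ge C_1$, we obtain
$$
\cM(x,r)\le C_1A^{-1}\cM(r/A)\le\cM(r/A).
$$

3. Let $r>s$ and $|S_0|\le Ak$. We claim that $\cM(x,r)\le C(k+k^2Lr)$. Put
$$
R=\sqrt{s^2+|\nabla U|^2},\qquad X=\frac{\nabla U}R,\qquad
\Pi=I-X\otimes X,\qquad \cJ=\frac{\tr(S\Pi S)}R .
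$$
Then $\nabla R=SX$ and $DX=\Pi S/R$. The eigenvalues of $\Pi$ lie in
$[s^2/R^2,1]$. Using this, the Cauchy--Schwarz inequality, and the bound
$|S|\ge c$ on $E$, we get
\begin{equation}\label{eqJ}
(\dv X)^2\le n\cJ/s\quad\text{in }\Omega,\qquad
|S|\le C|S|^2\le Cs\cJ\quad\text{on }E .
\end{equation}
By~\eqref{eqAffine}, we have $R\le Ckr$ in $\oO\cap B_{2r}(x)$, and the
integral of $|S|$ over this set is at most $Ckr^n$.

Let $0\le\psi\in C_0^\infty(B_{2r}(x))$ equal $1$ on $B_r(x)$, with
$|D^i\psi|\le Cr^{-i}$. Inequality~\eqref{eqGris} with $Y=\nabla U$ and
$Z=\psi X$ yields
$$
\int_\Omega\psi\cJ\le\int_\Omega\Delta U\,\dv(\psi X)
-\int_\Omega\nabla\psi\cdot\nabla R+Cr^{n-1}.
$$
The last integral equals
$\int_{\partial\Omega}R\,\partial_{\mathbf n}\psi-\int_\Omega R\,\Delta\psi
=O(kr^{n-1})$. Thus
\begin{equation}\label{eqCaf}
\int_\Omega\psi\cJ\le\int_\Omega\Delta U\,\dv(\psi X)+Ckr^{n-1}.
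\end{equation}
Take $z=z_\delta$ with $\delta=\ep^2t^2$. By~\eqref{eqz}, \eqref{eqEll},
Condition~\ref{condH}, and the bound $|w|\le\ep$, we have in $D_2$
$$
\Delta U=z+e-\sum_{j\ \rm active}\chi_jH_j(U),\qquad
|\nabla z|\le Ck^2L,\qquad |e|\le C\sqrt\ep\le C\sqrt s .
$$
We substitute this into~\eqref{eqCaf} and estimate the terms separately.

3.1. The field $X$ is tangent to $\partial\Omega$, so
$|\int_\Omega z\dv(\psi X)|\le\int_\Omega\psi|\nabla z|\le Ck^2Lr^n$.

3.2. By~\eqref{eqJ}, $|e\dv X|\le\cJ/2+C$. Hence
$|\int_\Omega e\dv(\psi X)|\le\frac12\int_\Omega\psi\cJ+Cr^{n-1}$.

3.3. We mollify the branch at a variable scale, setting
$\Lambda=H_j^{R^2}(U)$. By~\eqref{eqMoll} and the inequality
$\omega(R^2)\le R$,
$$
|\Lambda|\le C,\qquad |H_j(U)-\Lambda|\le C\min(R,1),\qquad
|\nabla\Lambda|\le C(1+|S|).
$$
Write
$$
H_j(U)\dv(\psi X)=(H_j(U)-\Lambda)\dv(\psi X)-\psi X\cdot\nabla\Lambda
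+\dv(\Lambda\psi X).
$$
In the first term, we use $R|\dv X|\le C|S|$. In the last one, we
use~\eqref{eqGauss} and the regularity of $\xi_0$. This gives
$$
\Big|\int_\Omega\chi_jH_j(U)\dv(\psi X)\Big|
\le C\int_\Omega\psi(1+|S|)+Cr^{n-1}\le Ckr^{n-1}.
$$

Altogether, $\int_\Omega\psi\cJ\le C(kr^{n-1}+k^2Lr^n)$, and the claim
follows from~\eqref{eqJ}.

4. We have shown that $\cM(r)\le Ck$ for $r\le s$ and
$\cM(r)\le\max\{C(k+k^2Lr),\cM(r/A)\}$ for $r>s$. Finitely many iterations
finish the proof.
\end{proof}

We can now exploit the cancellation. Fix $\eta\in C_0^\infty(B_d(x_0))$.
Below, $\Gamma$ stands for $G(x,\cdot,\tau)$ with arbitrary $x\in\oO$ and
$\tau\in(0,1]$.

\begin{lemma}\label{lOsc}
Let $j$ be active and $|H_j|\ge3c_0$ on $J$. Let $0\le a<b\le T$,
$0<\ep\le1$, $m(b)\le\ep$, $L=\ell(\ep^2)$, and $\ep^2\le\delta\le1$.
Suppose that $g\in C^1(J)$, $|g|\le\sqrt\delta$, and $|g'|\le1/\sqrt\delta$.
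Then
$$
\eta\chi_j\,g'(U)=\rho_t-\Delta\rho+V\quad\text{in }\Omega\times(a,b),
$$
where $\rho\in W_q^{2,1}$ satisfies the Neumann condition,
$|\rho|\le C\sqrt{t-a}$, and $|\nabla\rho|\le C$. The function $V$ is
bounded and, for almost all $t$ and all $\psi\in C^1(\oO)$,
\begin{equation}\label{eqV}
\Big|\int_\Omega\Gamma V\psi\Big|\le C\int_\Omega\Gamma|\nabla\psi|
+C\big(k\tau^{-1/2}+k^2L\big)\|\psi\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
1. Let $a'$ be the first moment in $[a,b]$ at which
$C_*k^2\sqrt\delta\le c_0$, and let $a'=b$ if there is none. For $t<a'$, we
have $|g'|\le Ck^2$, and we simply take $\rho=0$.

For $t>a'$, put $z=z_\delta$. Fix $\zeta\in C_0^\infty(-c_0,c_0)$ equal to
$1$ near $0$, and let $\zeta_1(z)=(1-\zeta(z))/z$. Then
\begin{equation}\label{eqSplit}
g'(U)=\partial_t[g(U)\zeta_1(z)]+\zeta(z)g'(U)
+\big\{g'(U)\zeta_1(z)(z-U_t)-g(U)\zeta_1'(z)z_t\big\}.
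\end{equation}
We multiply this identity by $\eta\chi_j$, which does not depend on $t$. The
first term will give $\rho$, and the other two form $V$. By~\eqref{eqz}, the
expression in braces is bounded by $Ck^2$, so it satisfies~\eqref{eqV}.

2. Let $\Phi=\eta\chi_jg(U)\zeta_1(z)$ and
$\rho(t)=\int_{a'}^tP_{t-s}\partial_s\Phi(s)\,ds$. We have
$|\Phi|\le C\sqrt\delta$. Since $k^2\le C/\sqrt\delta$ for $t>a'$,
identity~\eqref{eqSplit} shows that $|\Phi_t|\le C/\sqrt\delta$. Hence,
by~\eqref{eqSemi}, the part of the integral with $t-s\le\delta$ obeys the
required bounds. If $t-a'>\delta$, the remaining part equals
$$
P_\delta\Phi(t-\delta)-P_{t-a'}\Phi(a')
+\int_\delta^{t-a'}(\partial_sP_s)\Phi(t-s)\,ds .
$$
It is bounded by
$C\sqrt\delta\,\big(1+\log\frac{t-a'}\delta\big)\le C\sqrt{t-a}$, and its
gradient by $C\sqrt\delta\cdot\delta^{-1/2}=C$.

3. It remains to verify~\eqref{eqV} for $\eta\chi_j\zeta(z)g'(U)$. A direct
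computation gives
$$
g'(U)=\dv Y+Y_0,\qquad Y=\frac{g(U)\nabla U}{\delta+|\nabla U|^2},\qquad
|Y|\le1,\qquad |Y_0|\le C\,\frac{\sqrt\delta\,(1+|S|)}{\delta+|\nabla U|^2}.
$$
Let $\Psi=\eta\zeta(z)\Gamma\psi$. By~\eqref{eqGauss},
\begin{equation}\label{eqParts}
\Big|\int_\Omega\chi_j\Psi\dv Y\Big|
\le\|Y\|_\infty\Big(\int|\Psi|\,d|\nabla\chi_j|+\int_\Omega|\nabla\Psi|\Big).
\end{equation}
This is bounded by the right-hand side of~\eqref{eqV}, in view
of~\eqref{eqMorrey} and the estimates
$\int_\Omega|\nabla\Gamma|\le C\tau^{-1/2}$ and $|\nabla z|\le Ck^2L$.

Where $\eta\chi_j\zeta(z)\ne0$, we have $|U_t|\le2c_0$. We also have
$|F|\ge3c_0$ there, since $H_j$ has constant sign on $J$. Hence
$|\Delta U|\ge c_0$ on this set, and
$$
|Y_0|\le C\sum_{i=0}^\infty\frac{2^{-i}}{s_i}\,|S|\,
\chi_{\{|\nabla U|\le s_i\}},\qquad s_i=2^i\sqrt\delta\ge\ep .
$$
Lemma~\ref{lSmall} and~\eqref{eqMorrey} now give
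$\int_\Omega\chi_j|\Psi Y_0|\le C(k\tau^{-1/2}+k^2L)\|\psi\|_\infty$.
\end{proof}

\subsection{Case (A): completion of the proof}

1. Cover $\oO$ by finitely many balls of two types. Around a critical point
$x_0$ of $\phi$, take the ball $B_d(x_0)$ from Sec.~\ref{secCrit}. Around
any other point, take a ball in which $|\nabla U|\ge c$ for all
$\theta\in[0,1]$ and $t\le T$, decreasing $T$ if necessary. Fix a smooth
nonnegative partition of unity subordinate to this cover.

Let $0\le a<b\le T$ and $m(b)\le\ep=2^{-N}$ with $N\in\mathbb N$. Put
$L=\ell(\ep^2)$. For each element $\eta$ of the partition, we rewrite the
term $\eta\chi_j[H_j(u)-H_j(\hat u)]$ of~\eqref{eqw} on $\Omega\times(a,b)$.

1.1. Suppose $\eta$ belongs to a noncritical point. Choose a smooth function
$g$ with $|g-H_j|\le\ep$ on the interval spanned by the values of $u$ and
$\hat u$. The term equals $Vw+O(\ep)$, where
$V=\eta\chi_j\int_0^1g'(U)\,d\theta$. On the support of $\eta$,
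$$
g'(U)=\dv Y+O(|D^2U|),\qquad Y=\frac{g(U)\nabla U}{|\nabla U|^2},\qquad
|Y|\le C .
$$
These bounds involve $\sup|g|$ but not $g'$, which is why continuity at the
thresholds is enough. Let
$$
p(t)=1+\|D^2u(\cdot,t)\|_{L_q}+\|D^2\hat u(\cdot,t)\|_{L_q}\in L_q(0,T).
$$
We use~\eqref{eqParts} with $\Psi=\eta\Gamma\psi$, assertion~3 of
Lemma~\ref{lFree}, and the bound
$\int_\Omega\Gamma|D^2U|\le Cp\,\tau^{-n/(2q)}$. This yields
$$
\Big|\int_\Omega\Gamma V\psi\Big|\le C\int_\Omega\Gamma|\nabla\psi|
+Cp\,\tau^{-1/2}\|\psi\|_\infty .
$$

1.2. Suppose $\eta$ belongs to a critical point. The term vanishes unless
$j$ is active. If the second alternative in~\eqref{eqAlt} holds, then the
product of the term with $w$ is at most $Mw^2\ell^2(|w|)\le ML^2\ep^2$.

1.3. If the first alternative holds, put $\delta_i=4^{-i}$, $g_0=H_j^1$, and
$g_i=H_j^{\delta_i}-H_j^{\delta_{i-1}}$ for $1\le i\le N$. Since
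$\omega(\delta_N)\le\ep$, the term equals
$$
w\sum_{i=0}^N\int_0^1\eta\chi_j\,g_i'(U)\,d\theta+O(\ep).
$$
Let $\gamma_i=\omega(\delta_i)/\sqrt{\delta_i}$. By~\eqref{eqMoll},
Lemma~\ref{lOsc} applies to $g_i/(C\gamma_i)$ with $\delta=\delta_i$. Its
construction is explicit, so the resulting functions can be integrated in
$\theta$. Moreover,
$$
\sum_{i=0}^N\gamma_i\le
1+\sum_{i=1}^N\int_{\delta_i}^{4\delta_i}\frac{\omega(r)}{r^{3/2}}\,dr=L .
$$

2. Adding all the terms, we arrive at the equation
$$
w_t-\Delta w=(\rho_t-\Delta\rho+V)w+h_0+h_1\quad\text{in }\Omega\times(a,b).
$$
Here $|\rho|\le CL\sqrt{t-a}$, $|\nabla\rho|\le CL$, $wh_1\le CL^2\ep^2$,
and
\begin{equation}\label{eqVtot}
\Big|\int_\Omega\Gamma V\psi\Big|\le CL\int_\Omega\Gamma|\nabla\psi|
+C\Big(\frac{Lk+p}{\sqrt\tau}+L^2k^2\Big)\|\psi\|_\infty .
\end{equation}
Set $\lambda=L\|k\|_{L_2(a,b)}$ and suppose that $\lambda\le1$. Then
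$\sqrt{b-a}\le\lambda/L$ and $|\rho|\le C\lambda$. The function
$\tilde w=e^{-\rho}w$ satisfies $|\tilde w|\le C\ep$ and equals $w$ at
$t=a$. Its square belongs to $W_q^{2,1}$, satisfies the Neumann condition,
and solves
$$
(\partial_t-\Delta)\tilde w^2=-2|\nabla\tilde w|^2
+4\tilde w\nabla\rho\cdot\nabla\tilde w+2(|\nabla\rho|^2+V)\tilde w^2
+2e^{-2\rho}w(h_0+h_1).
$$
We express $\tilde w^2(x,t)$ through the Green function, starting from the
moment $a$, and apply~\eqref{eqh0} and~\eqref{eqVtot} with
$\psi=\tilde w^2$. The terms containing $\nabla\tilde w$ are controlled by
the inequality $CL\ep|\nabla\tilde w|-2|\nabla\tilde w|^2\le C^2L^2\ep^2$.
Therefore,
$$
\tilde w^2(x,t)\le m^2(a)
+C\ep^2\int_a^t\Big(\frac{Lk(s)+p(s)}{\sqrt{t-s}}+L^2k^2(s)\Big)ds .
$$
Since $k$ is decreasing, splitting the interval at its midpoint gives
$\int_a^tk(s)(t-s)^{-1/2}ds\le3\|k\|_{L_2(a,t)}$. By H\"older's inequality
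and $q>3$, the integral containing $p$ is at most
$C(b-a)^{1/2-1/q}\le C\lambda^{1/3}$. Thus
\begin{equation}\label{eqStep}
m^2(b)\le e^{C\lambda}\big(m^2(a)+C\lambda^{1/3}\ep^2\big)
\quad\text{whenever }\lambda\le1 .
\end{equation}

3. Assume that $m(T)>0$. For all large $N$, let $t_N$ be the first moment at
which $m=2^{-N}$. Take $a=t_{N+1}$, $b=t_N$, and $\ep=2^{-N}$.
Then~\eqref{eqStep} forces $\lambda\ge\lambda_0$, where $\lambda_0>0$ does
not depend on $N$. Summing over the disjoint intervals $(t_{N+1},t_N)$, we
obtain
$$
\int_0^Tk^2\,dt\ge\lambda_0^2\sum_{N\ge N_0}\frac1{\ell^2(4^{-N})}
\ge\frac{\lambda_0^2}{\log4}\int_0^{4^{-N_0}}\frac{ds}{s\,\ell^2(s)}=\infty .
$$
This contradicts the integrability of $k^2$. Hence $w=0$ in $Q_T$. \qed

\section{Proof of Theorem~\ref{tSharp}}\label{secSharp}

In both examples, one solution is stationary and the other branches off from
it. As in~\cite{LRS}, we use a subsolution of the integral equation built
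from indicator functions. We need the lower bound (see, e.g.,~\cite{CK})
\begin{equation}\label{eqLower}
G(x,y,t)\ge ct^{-n/2}\quad\text{for }|x-y|\le6\sqrt t,\quad 0<t\le1 .
\end{equation}

\begin{lemma}\label{lBranch}
There is $K_0=K_0(n)$ with the following property. Let $f(x,w)\in[0,1]$ be
measurable in $x$, and continuous and nondecreasing in $w\ge0$. Let
$0<\tau_{i+1}\le\tau_i\le4\tau_{i+1}$ and $\sum\tau_i<\infty$. Put
$\Sigma_i=\{x\in\Omega:|x|\ge1-\sqrt{\tau_i}\}$. Suppose that, for all large
$i$, we have $f(x,2^{-i})\ge f_i(|x|)\ge0$ on $\Sigma_i$, where
\begin{equation}\label{eqGain}
\sqrt{\tau_i}\int_{1-\sqrt{\tau_i}}^1f_i(r)\,dr\ge K_02^{-i}.
\end{equation}
Then, for some $T>0$, the equation $w=\cG f(\cdot,w)$ has a solution
$w\in W_q^{2,1}(Q_T)$ with $0\le w\le t$ that does not vanish identically on
any initial time interval.
\end{lemma}

\begin{proof}
Let $t_i=\sum_{l\ge i}\tau_l$ and $T=t_{i_0}$ with $i_0$ large. Define
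$\underline w=2^{-i}\chi_{\Sigma_i}$ for $t_{i+1}<t\le t_i$, $i\ge i_0$.

Fix such a $t$ and $x\in\Sigma_i$, and write $\tau=\tau_{i+1}$. In the
integral $\cG f(\cdot,\underline w)(x,t)$, keep only the times
$s\in(t_{i+2},t_{i+2}+\tau/2)$ and the points $y\in\Sigma_{i+1}$ with
$\big|y/|y|-x/|x|\big|\le\sqrt\tau$. For these, $\tau/2\le t-s\le5\tau$ and
$|x-y|\le4\sqrt\tau$. By~\eqref{eqLower} and~\eqref{eqGain},
$$
\cG f(\cdot,\underline w)(x,t)\ge c\sqrt\tau\int_{1-\sqrt\tau}^1f_{i+1}(r)\,dr
\ge cK_02^{-i-1}.
$$
With $K_0=2/c$, we get $\underline w\le\cG f(\cdot,\underline w)\le t$. The
iterates $w_0=t$, $w_{l+1}=\cG f(\cdot,w_l)$ therefore decrease and stay
above $\underline w$. Their limit is the required solution.
\end{proof}

Put $\omega_1(r)=\omega(\min(r,1))$ for $r\ge0$ and $\omega_1(r)=0$ for
$r<0$. This function is nondecreasing, takes values in $[0,1]$, and has
modulus of continuity $\omega$. Below, $K\ge1$ is a large constant, and
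$c,C$ do not depend on it.

1. Suppose that~\eqref{eqA} fails. Let $H_2(u)=2-\omega_1(-u)$. By Peano's
theorem, the problem
$$
(r^{n-1}\phi')'=-r^{n-1}H_2(\phi),\qquad \phi(1)=\phi'(1)=0
$$
has a solution on $[1/2,1]$. Since $1\le H_2\le2$, the function $\phi'(r)$
is comparable to $1-r$, and $-\phi(r)$ is comparable to $(1-r)^2$. Set
$$
\alpha=\phi(1/2),\qquad\beta=1,\qquad H_1\equiv-2n\phi'(1/2),
$$
and let $\phi(r)=\alpha+\phi'(1/2)(r^2-1/4)$ for $r\le1/2$. Take $\xi_0=1$
for $|x|\le1/2$ and $\xi_0=2$ for $|x|>1/2$. Then $\phi(|x|)$ is a
stationary transverse solution.

We apply Lemma~\ref{lBranch} to
$$
f(x,w)=\chi_{\{|x|>1/2\}}[H_2(\phi+w)-H_2(\phi)],\qquad
\tau_i=K^2/\ell^2(2^{-i}),
$$
with $f_i(|x|)=f(x,2^{-i})$. The assumptions on $\tau_i$ follow
from~\eqref{eqEll} and the failure of~\eqref{eqA}. In particular,
$\ell(2^{-i})\to\infty$. Write $\ep=2^{-i}$ and
$\bar s=-\phi(1-\sqrt{\tau_i})\ge c\tau_i$. For large $i$, \eqref{eqEll}
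gives
$$
\ell(\bar s)\le C+2\log\ell(\ep)\le\ell(\ep)/2,
$$
and hence $\bar s>\ep$. Substituting $s=-\phi(r)$, using the concavity of
$\omega$, and integrating by parts, we find
\begin{align*}
\int_{1-\sqrt{\tau_i}}^1f_i\,dr
&\ge c\int_0^{\bar s}\frac{\omega_1(s)-\omega_1(s-\ep)}{\sqrt s}\,ds
\ge c\ep\Big(\frac{\omega(\ep)}{\sqrt\ep}
+\int_\ep^{\bar s}\frac{\omega'(s)}{\sqrt s}\,ds\Big)\\
&\ge c\ep\big(\ell(\ep)-\ell(\bar s)\big)\ge c\ep\,\ell(\ep).
\end{align*}
Thus~\eqref{eqGain} holds for large $K$.

Let $w$ be the solution given by the lemma. It is radial by construction.
For $t<1$, we have $\phi\le\phi+w<\beta$, so the input $\phi+w$ switches no
relay. Therefore, $\phi+w$ is a second solution of problem~\eqref{eqP}. It
is transverse for small $T$ by Lemma~\ref{lFree}.

2. Suppose that~\eqref{eqB} fails. Let
$$
H_1(u)=2+\omega_1(u),\qquad H_2(u)=-2+\omega_1(u),\qquad
\alpha=-2,\qquad\beta=1 .
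$$
The numbers $\tau_i=K2^{-i}/\omega(2^{-i})$ are summable and satisfy
$\tau_{i+1}\le\tau_i\le2\tau_{i+1}$.

Let $\Phi\in W_\infty^2(\bbR^n)$ be the radial function with $\Delta\Phi=2$
for $|x|^n<1/2$, $\Delta\Phi=-2$ for $1/2<|x|^n<1$, and $\Phi=0$ for
$|x|\ge1$. It is nondecreasing in $|x|$, so $\Phi\le0$. By Vitali's theorem,
we can fill $\Omega$, up to a null set, with disjoint balls $B_{r_l}(x_l)$.
We do this separately in each layer $\Sigma_i\setminus\Sigma_{i+1}$ and in
the remaining inner ball, taking the radii so small that
$$
\phi(x)=\sum_lr_l^2\,\Phi\Big(\frac{x-x_l}{r_l}\Big)
$$
satisfies $-1\le\phi\le0$ in $\Omega$ and $\phi\ge-2^{-i-1}$ on $\Sigma_i$.
The series converges in $W_q^2(\Omega)$, the Neumann condition holds, and
$\Delta\phi=\pm2$ almost everywhere. Put $\xi_0=1$ where $\Delta\phi=-2$ and
$\xi_0=2$ elsewhere. Then $\phi$ is a stationary solution.

For $f(x,w)=\omega_1(\phi(x)+w)$, we have $f(x,2^{-i})\ge\omega(2^{-i})/2$
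on $\Sigma_i$. Hence~\eqref{eqGain} holds for $K\ge2K_0$, and
Lemma~\ref{lBranch} provides a second solution $\phi+w$. For $t<1$, neither
solution reaches a threshold, so both are transverse. \qed

\appendix
\section{Existence of transverse solutions}\label{secExist}

With Lemma~\ref{lFree} at hand, the fixed-point argument
of~\cite{GST,Curran} works for continuous branches and measurable
configurations. Thus, for transverse data, the assumptions of
Theorem~\ref{tUniq} give exactly one local solution.

\begin{lemma}
Let $H_1,H_2$ be continuous, and let $\phi\in W_{q,N}^{2-2/q}$ be transverse
with respect to a measurable configuration $\xi_0$. Then problem~\eqref{eqP}
has a transverse solution in $Q_T$ for some $T>0$.
\end{lemma}

\begin{proof}
Take $\sigma$ from Lemma~\ref{lFree}. The set $\cK_{\sigma,T}$ is closed and
convex in $C([0,T];C^1(\oO))$. On it, consider the map
$u\mapsto P_t\phi+\cG v$, with $v$ given by~\eqref{eqSDH}. The functions $v$
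are uniformly bounded, so $\|\cG v(t)\|_{C^1}\le C\sqrt t$. Hence the map
sends $\cK_{\sigma,T}$ into itself for small $T$. Its image is bounded in
$W_q^{2,1}(Q_T)$ and therefore precompact. By assertion~2 of
Lemma~\ref{lFree}, $v\in L_q(Q_T)$ depends continuously on $u$, so the map is
continuous. Schauder's theorem yields a fixed point, which is transverse by
assertion~1 of the same lemma.
\end{proof}

\end{document}
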